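# Global Smooth Supersonic Flows and Formation of Vacuum in Convex and Nonconvex Infinite Nozzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth supersonic potential flows of a polytropic gas in a two-dimensional infinite expanding nozzle. Wang and Xin proved that an expanding incoming flow extends globally, possibly with a vacuum, when the wall is convex. For strictly expanding incoming flows we remove the convexity assumption and give a sharp criterion for the vacuum. Let $\kappa(s)$ be the curvature of the wall at arclength $s$. First, a global smooth flow exists if $\int(1+s)^{(\gamma-1)/2}\kappa_+\,ds$ and $\sup(1+s)^{(\gamma+1)/2}\kappa_-$ are small, and both weights are optimal. Next, on a convex wall a vacuum forms when this integral is large and does not form when it is small. Finally, for $1<\gamma\le3$, a concave wall of small curvature carries a global smooth flow whenever $s^{2\gamma/(\gamma+1)}|\kappa|$ is nonincreasing. The exponent cannot be lowered, and the statement is false for every $\gamma>3$.

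*MSC:* 76J20, 76N10, 35L50, 35L67.

## 1 Introduction

We investigate how the shape of an infinite nozzle decides whether a supersonic flow stays smooth, forms a vacuum, or forms a shock. The nozzle is symmetric about the $x$-axis. Its upper half $\Omega$ is bounded by the axis, a wall $y=f(x)$ $(l_0\le x<l_1\le+\infty)$, and an inlet $\Gamma_{\rm in}:x=\Upsilon(y)$ which meets both orthogonally. Here $f,\Upsilon\in C^2$, $f>0$, $f'\ge0$, and $x+f(x)\to+\infty$ as $x\to l_1$. The potential solves

$$\operatorname{div}\big(\rho(|\nabla\varphi|^2)\nabla\varphi\big)=0\quad\text{in }\Omega,\tag{1.1}$$

$$\varphi=0,\ \ |\nabla\varphi|=q_0\ \text{ on }\Gamma_{\rm in},\qquad \rho\,\partial_n\varphi=0\ \text{ on the axis and the wall}.\tag{1.2}$$

The density $\rho$, the speed $q$ and the sound speed $c$ are related by $\rho^{\gamma-1}=c^2=1-\frac{\gamma-1}2q^2$, with $\gamma>1$. The sonic speed is $c_*=\sqrt{2/(\gamma+1)}$ and the vacuum speed is $c^*=\sqrt{2/(\gamma-1)}$. We assume that $q_0\in C^1$ and $c_*<q_0<c^*$, and write $c_0$ for the sound speed at the inlet.

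Wang and Xin [10, Theorem 5.2] proved the following. If the wall is convex, the data are compatible at the corners, and

$$|q_0'|\le\frac{-\Upsilon''}{1+(\Upsilon')^2}\,\frac{q_0c_0}{\sqrt{q_0^2-c_0^2}},\tag{1.3}$$

then (1.1)–(1.2) has a unique global solution. Either it has no vacuum, or a vacuum begins at a point of the wall and fills the region between the wall and its tangent there. Uniform incoming flows in convex ducts were treated by Chen and Qu [2]. Lai [4] and Pandey and Raja Sekhar [7] extended that work to rotational flows with nearly uniform data. Qian, Wang and Zhang [8] studied sonic inlets in straight nozzles. The walls in all these papers are convex or straight.

Two questions are left by [10]. The first is whether convexity is needed. By [10, Theorem 4.6], a small nonconvex perturbation of a straight wall produces a shock for some incoming flow with equality in (1.3). This says nothing about the strict inequality, which holds for radial flows and for the transonic flows of [9]. The second is when the vacuum occurs. The sufficient conditions of [2, 4, 7] require a large total turning angle. The only decay condition in [10] is $s^{2\gamma/(\gamma+1)}\kappa(s)\to+\infty$, with strict inequality in (1.3) [10, Theorem 4.4].

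Theorems 2.1–2.3 below address both questions. As an illustration, fix an incoming flow with strict inequality in (1.3), and let $\kappa=\epsilon s^{-\alpha}$ for $s\ge1$, where $\alpha>1$ and $|\epsilon|$ is small. Corollary 2.1 gives the following.

| Wall | Global smooth flow without vacuum | Otherwise |
|---|---|---|
| convex, $\gamma>1$ | if and only if $\alpha>(\gamma+1)/2$ | a vacuum forms |
| concave, $1<\gamma\le3$ | if and only if $\alpha\ge2\gamma/(\gamma+1)$ | a shock forms |

For concave walls and $\gamma>3$ the answer is incomplete. The flow is global for $\alpha\ge(\gamma+1)/2$ and forms a shock for $\alpha\le2\gamma/(\gamma+1)$. We do not decide the exponents in between.

We use the potential-plane formulation of [10], the Riccati equations of Lax [5], and the classical linear equations in characteristic coordinates [3]. Maximum principles like Lemma 3.1 appear in [1] for one-dimensional flow and in [8] for straight nozzles. There are two new ingredients. One is a differential inequality which measures the effect of the curvature on the waves that return to the wall (Lemma 3.4). The other is a monotonicity property of these waves along a concave wall (Lemma 6.2).

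In §2 we formulate the problem and state the results. In §3 we estimate the flow while it is smooth. Global existence without convexity is proved in §4, the formation of vacuum is studied in §5, and concave nozzles are treated in §6.

## 2 Formulation of the problem and main results

### 2.1 Governing equations

Set
$$\beta=\frac{\gamma-1}2,\qquad\lambda=\frac{\gamma+1}{2(\gamma-1)},\qquad\nu=\frac{2\gamma}{\gamma+1}=1+\frac1{2\lambda}.$$
Then $(2\lambda-1)\beta=1$, and $\lambda\ge1$ exactly when $\gamma\le3$.

Write $t=\varphi$, let $\psi$ be the stream function, and let $\theta$ be the flow angle. We describe the speed by the remaining Prandtl–Meyer angle
$$\sigma=\int_q^{c^*}\frac{\sqrt{q^2-c^2}}{qc}\,dq\in(0,\sigma_*).$$
Thus $\sigma=0$ is the vacuum and $\sigma=\sigma_*$ is the sonic state. Define the following functions of $\sigma$:
$$C=\frac{c^{2\lambda}}{\sqrt{q^2-c^2}},\qquad v=\int_\sigma^{\sigma_*}\frac{d\sigma}{C},\qquad g=C^{1/2},\qquad\Lambda=\frac{g'}g.$$
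We have $g'>0$, and $g'\to+\infty$ as $\sigma\to\sigma_*$. Near $c=0$, $\sigma$ is an odd analytic function of $c$, and $\sigma\sim c/\sqrt\beta$. Hence, as $\sigma\to0$,

$$g=k_0\sigma^\lambda(1+O(\sigma^2)),\qquad\Lambda=\frac\lambda\sigma+O(\sigma),\qquad v\asymp\sigma^{-1/\beta},\qquad \frac{dq}{d\sigma}=O(\sigma),\tag{2.1}$$

where $k_0^2=\beta^\lambda/c^*$. The first two expansions may be differentiated. Fix $\sigma_1\in(0,\sigma_*)$ such that $\Lambda'<0$ on $(0,\sigma_1]$.

Equation (1.1) becomes the Chaplygin system $v_t=\theta_\psi$, $\theta_t=C^2v_\psi$. Put
$$R=\theta+\sigma,\quad S=\theta-\sigma,\quad w=R_\psi,\quad z=S_\psi,\quad\partial_\pm=\partial_t\pm C\partial_\psi.$$
In the notation of [10], $v=-Q$, $w=-W$ and $z=Z$. Along the positive and negative characteristics,

$$\partial_+R=\partial_-S=0,\qquad\partial_+\sigma=-Cz,\qquad\partial_-\sigma=-Cw,\tag{2.2}$$

$$\partial_+w=\Lambda Cw(z-w),\qquad\partial_-z=\Lambda Cz(w-z),\tag{2.3}$$

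$$\partial_+(gw)=-g'\,(gw)^2,\qquad\partial_-(gz)=-g'\,(gz)^2.\tag{2.4}$$

Also $v_t=\theta_\psi=(w+z)/2$.

### 2.2 The problem in the potential plane

Let $\Theta(s)$ be the inclination of the wall at arclength $s$. Its curvature is $\kappa=\Theta'$, and $\kappa_\pm=\max\{\pm\kappa,0\}$. Write $\Theta_\infty$ for the limit of $\Theta$ when it exists.

The flow occupies $t\ge0$, $0\le\psi\le m$, where $m$ is the mass flux. A bar denotes a value on the wall $\psi=m$, and a subscript $0$ on $\sigma,v,w,z$ denotes a value at $t=0$. The boundary conditions are $\theta(t,0)=0$ and $\bar\theta(t)=\Theta(s(t))$, where $s'=1/\bar q$ and $s(0)=0$. They give

$$w=z\ \text{ on }\psi=0,\qquad\bar z-\bar w=\frac{2\kappa}{\bar q\bar C}.\tag{2.5}$$

We always assume that (2.5) holds at $t=0$, which is the compatibility condition of [10].

Condition (1.3) says that $w_0,z_0\ge0$. We then call the incoming flow *expanding*. We call it *$\mu$-expanding* if
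$$\mu\le m,\ v_0,\ w_0,\ z_0\le1/\mu.$$
This holds for some $\mu>0$ whenever (1.3) is strict on the closed inlet. It implies $\Theta(0)\ge\mu^2$.

By the classical local theory [6], there is a unique maximal $C^1$ solution on an interval $[0,T^*)$. If $T^*<+\infty$, then either $\sigma$ leaves every compact subset of $(0,\sigma_*)$, or $|w|+|z|$ is unbounded. We say that *a shock forms* if $T^*<+\infty$ and $\sigma$ stays in a compact subset.

A *global smooth flow* means a solution $\varphi\in C^2(\overline\Omega)$ with $c_*<|\nabla\varphi|<c^*$ on $\overline\Omega$. If one exists, then $T^*=+\infty$ by uniqueness.

Conversely, suppose that $T^*=+\infty$ and $w,z\ge0$. Then $0\le\theta\le\bar\theta<\pi/2$, so the map defined by
$$d(x+iy)=e^{i\theta}\Big(\frac{dt}q+i\frac{d\psi}{\rho q}\Big)$$
is a proper local diffeomorphism. It takes the boundary of the half strip bijectively onto $\partial\Omega$. It is therefore a diffeomorphism onto $\overline\Omega$, and it gives the unique global smooth flow.

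For a convex wall and an expanding incoming flow, [10, Theorems 3.1 and 5.2] show that $w,z\ge0$ and that a vacuum forms exactly when $T^*<+\infty$. The first vacuum point lies on the wall at arclength $s_0=s(T^*)$.

### 2.3 Main results

**Theorem 2.1.** *Let $\gamma>1$ and let the incoming flow be $\mu$-expanding. There is $\delta=\delta(\gamma,\mu)>0$ such that, if*

$$\int_0^\infty(1+s)^\beta\kappa_+(s)\,ds\le\delta,\qquad\sup_{s\ge0}(1+s)^{1+\beta}\kappa_-(s)\le\delta,\tag{2.6}$$

*then (1.1)–(1.2) has a unique global smooth flow.*

**Theorem 2.2.** *Let $\kappa\ge0$, and put $I(s)=\int_0^s(1+s')^\beta\kappa(s')\,ds'$.*

*(i) Let the incoming flow be $\mu$-expanding. There are positive constants $\delta$ and $K$, depending only on $\gamma$ and $\mu$, such that there is no vacuum if $I(\infty)\le\delta$, and a vacuum forms if $I(\infty)>K$. Whenever a vacuum forms,*
$$\delta\le I(s_0)\le K.$$

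*(ii) Let the incoming flow be merely expanding. A vacuum forms if*
$$I(\infty)=+\infty\quad(1<\gamma\le3),\qquad\text{or}\qquad\int_0^\infty(\Theta_\infty-\Theta)^\lambda ds=+\infty\quad(\gamma>3).$$

*(iii) The last condition is sharp. Suppose that the integral is finite, that $\Theta(0)=\kappa(0)=0$, and that $\Theta<\Theta_\infty<\sigma_*$. If the inlet is wide enough, then the uniform incoming flow with $\sigma_0=\Theta_\infty$ forms no vacuum.*

**Theorem 2.3.** *Let $\kappa\le0$.*

*(i) Let $1<\gamma\le3$ and let the incoming flow be $\mu$-expanding. There is $\delta=\delta(\gamma,\mu)>0$ such that, if $|\kappa|\le\delta$ and $s^\nu|\kappa(s)|$ is nonincreasing on $[1,\infty)$, then there is a unique global smooth flow.*

*(ii) Let $\gamma>1$ and $\Theta_\infty>0$. If a global smooth flow exists, then*
$$\limsup_{s\to\infty}\ s\,\big(\sqrt\beta\,(\Theta(s)-\Theta_\infty)\big)^{2\lambda}\le m.$$

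*(iii) Let $\gamma>3$ and let the incoming flow be $\mu$-expanding. There is $\delta=\delta(\gamma,\mu)>0$ such that a shock forms if $|\kappa|\le\delta$, $\int|\kappa|\,ds\le\delta$, and $s^\nu\kappa(s)$ is a negative constant for large $s$.*

**Corollary 2.1.** *Fix a $\mu$-expanding incoming flow which is compatible with a straight wall. Let $\kappa=\epsilon\chi(s)s^{-\alpha}$ with $\alpha>1$, where $\chi\ge0$ is continuous, vanishes near $0$, and equals $1$ on $[1,\infty)$. For small $|\epsilon|>0$ the following hold.*

- *If $\epsilon>0$, a vacuum forms exactly when $\alpha\le1+\beta$.*
- *If $\epsilon<0$ and $\gamma\le3$, there is a global smooth flow when $\alpha\ge\nu$, and a shock forms when $\alpha<\nu$.*
- *If $\epsilon<0$ and $\gamma>3$, there is a global smooth flow when $\alpha\ge1+\beta$, and a shock forms when $\alpha\le\nu$.*

This follows directly from the three theorems and Lemma 6.1.

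**Remark 2.1.** The first weight in (2.6) is optimal by Theorem 2.2(i), and the second by Remark 6.1. The strict inequality in (1.3) cannot be dropped from Theorem 2.1, by [10, Theorem 4.6].

**Remark 2.2.** Since $\nu<1+\beta$, the vacuum condition $s^\nu\kappa\to+\infty$ of [10] is a special case of $I(\infty)=+\infty$.

## 3 Estimates for smooth supersonic flows

Below, $K$ and $k$ denote large and small positive constants which may change from line to line. Unless stated otherwise, they depend only on $\gamma$ and $\mu$. They never depend on the time $T$.

### 3.1 Basic estimates

By (2.4), $w$ keeps its sign along positive characteristics, and $z$ along negative ones. So, for a $\mu$-expanding incoming flow, $w,z>0$ as long as $\bar z>0$. While $w,z\ge0$, the function $\sigma$ is nonincreasing in $t$ and along both families of characteristics. In particular the flow stays away from the sonic state, and $C$ and $\Lambda C$ are bounded.

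**Lemma 3.1.** *Let $T<T^*$.*

*(i) If $w_0,z_0\le M_0$ for some $M_0>0$, and $\bar z\le\max\{M_0,\bar w\}$ on $[0,T]$, then $w,z\le M_0$ for $t\le T$.*

*(ii) Let the incoming flow be $\mu$-expanding. There is $K$ such that, if $\bar z-\bar w\ge-\eta$ on $[0,T]$ and $0\le K\eta(1+T)\le\mu/2$, then $w,z\ge\mu-K\eta(1+t)$ for $t\le T$.*

*Proof.* (i) Consider a first point where $w$ or $z$ reaches $M_0+\varepsilon(1+t)$. If $w$ does so on the axis, then so does $z$. If $z$ does so on the wall, then so does $w$. We may therefore assume that the corresponding backward characteristic enters the strip. The derivative along it is then at least $\varepsilon$, whereas (2.3) makes it nonpositive. Let $\varepsilon\to0$.

(ii) Argue in the same way, using the lower barrier $h(t)=\mu-\varepsilon-(K\eta+\varepsilon)t$ for $w$ and the lower barrier $h(t)-\eta\psi/m$ for $z$. If $w$ touches its barrier, then $\partial_+w\ge-\Lambda C\mu\eta>h'$. If $z$ touches its barrier, then $\partial_-z\ge0>h'+C\eta/m$. Both are impossible at a first contact. ∎

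**Lemma 3.2.** *If $T^*<+\infty$ and $w,z\ge0$ for $t<T^*$, then $\bar\sigma(t)\to0$ as $t\to T^*$.*

*Proof.* Suppose that $\bar\sigma$ is bounded below. A characteristic is reflected a bounded number of times before $T^*$. By (2.4) and (2.5), $gw$ and $gz$ are bounded. Thus $\bar z$ is bounded, and Lemma 3.1(i) bounds $w$ and $z$. Then $v$ is bounded as well, and the solution continues past $T^*$. ∎

**Lemma 3.3.** *Suppose that $T^*=+\infty$, $w,z\ge0$ and $\Theta_\infty>0$. Then $\bar R\ge\Theta_\infty\ge\bar S$. There is a time $T'$, depending on the flow, such that every positive characteristic which reaches the wall starts before $T'$. Moreover,*
$$(t-T')\,C(\bar\sigma(t))\le m.$$
*In particular, $\bar\sigma\to0$.*

*Proof.* The first claim holds because $\bar R$ is nonincreasing, $\bar S$ is nondecreasing, and $\bar S<\bar\theta<\bar R$.

Suppose that $\sigma(t,0)\ge\Theta_\infty$ for all $t$. Then $R\ge\Theta_\infty$ everywhere, since $w\ge0$. On a negative characteristic with $S<\Theta_\infty$, the function $\sigma$ is bounded below. This characteristic therefore reaches the axis, where $S\le-\Theta_\infty$. By connectedness $S\le-\Theta_\infty$ everywhere, so $v$ is bounded. This contradicts $\frac d{dt}\int_0^mv\,d\psi=\bar\theta\to\Theta_\infty$.

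Hence $R(t,0)=\sigma(t,0)<\Theta_\infty$ for $t\ge T'$, and positive characteristics starting after $T'$ miss the wall. The one which arrives at time $t$ has speed at least $C(\bar\sigma(t))$. This gives the estimate. ∎

### 3.2 Characteristic coordinates near the wall

Let $T_0<T<T^*$, and suppose that $w,z\ge0$ for $t\le T$. Call $T_0$ *admissible* if
$$\bar\sigma(T_0)<\min\{\sigma_1,\bar\theta(T_0)\}.$$
Negative characteristics leaving the wall after such a time have $S>0$, so they miss the axis.

For $T_0\le\tau\le\xi\le T$, the negative characteristic leaving the wall at time $\tau$ meets the positive characteristic arriving at time $\xi$. They meet at exactly one point $(t,\psi)$, which is a $C^1$ function of $(\xi,\tau)$. The diagonal $\xi=\tau$ is the wall. Put $A=\bar C\bar w/2$ and $B=\bar C\bar z/2$. Then

$$B-A=\bar\theta'=\kappa/\bar q,\qquad A+B=-\bar\sigma'.\tag{3.1}$$

Since $2\sigma=\bar R(\xi)-\bar S(\tau)$,

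$$\sigma_\xi=-A(\xi),\qquad\sigma_\tau=-B(\tau),\qquad\bar\sigma(\tau)+\bar\theta(\xi)-\bar\theta(\tau)\le2\sigma\le2\bar\sigma(\tau).\tag{3.2}$$

Characteristics of one family do not cross, so $t_\xi,t_\tau\ge0$. We have $\psi_\xi=-Ct_\xi$ and $\psi_\tau=Ct_\tau$, which gives $t_\xi=t_\tau=1/2$ on the diagonal. Equating the mixed derivatives of $\psi$ in the sense of distributions shows that $t_{\xi\tau}$ is continuous. It also shows that $P=gt_\xi$ and $N=gt_\tau$ solve

$$P_\tau=\Lambda A(\xi)N,\qquad N_\xi=\Lambda B(\tau)P,\qquad P=N=\bar g/2\ \text{ on the diagonal}.\tag{3.3}$$

Define
$$u(\xi,\tau)=\int_{T_0}^\tau\Lambda N\,d\tau',$$
so that $P=P(\xi,T_0)+Au$.

If $w>0$, put $p=1/(gw)$ and $p_0(\xi)=p(\xi,T_0)$. By (2.2) and (2.4), $P=Ap$ and $p=p_0+u$. Differentiating $u$ gives

$$u_\xi=AG,\qquad G=\int_{T_0}^\tau(\Lambda^2Bp-\Lambda'N)\,d\tau',\qquad0\le G\le Kp/\sigma.\tag{3.4}$$

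The last bound follows from (2.1), since $p$ is nondecreasing and $\sigma$ is nonincreasing in $\tau$.

The effect of the wall is measured by
$$J_\pm(t)=\int_{T_0}^t\frac{\kappa_\pm}{\bar q\,\bar\sigma}\,dt'.$$

**Lemma 3.4.** *Suppose that $\sigma(\xi,\tau)\ge\bar\sigma(\tau)/3$ throughout. Let $(U,E)$ be either $(u,P(\cdot,T_0))$ or, when $w>0$, the pair $(p,0)$. Let $M(\tau)$ and $L(\tau)$ be the maximum and minimum of $gU$ over $\xi\in[\tau,T]$. Then, in the sense of right Dini derivatives,*
$$M'\le(KJ_-'-kJ_+')M+K\bar\sigma^{\lambda-1}\Big(E+\frac{|\bar\sigma'|}{\bar\sigma}\int_{T_0}^TE\,d\xi\Big),\qquad L'\ge-KJ_+'L.$$
*The constants depend only on $\gamma$.*

*Proof.* In both cases $U_\tau=\Lambda N$ and $P=E+AU$. By (3.3) and (3.2),
$$N=P(\tau,\tau)+B(\tau)\int_\tau^\xi\Lambda P\,d\xi',\qquad\int_\tau^\xi\frac{\Lambda A}g\,d\xi'=\frac1g-\frac1{\bar g(\tau)}.$$
Inserting $gU\le M$ gives
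$$(gU)_\tau=\Lambda(gN-BgU)\le\Lambda B(M-gU)-\frac{\Lambda g}{\bar g}(B-A)M+\Lambda g\Big(E+B\int_\tau^\xi\Lambda E\,d\xi'\Big).$$
Outside the integral, $A$, $B$, $E$ and $\bar g$ are evaluated at $\tau$. The reverse inequality holds with $L$ in place of $M$ and without the last term.

By hypothesis $\Lambda g/\bar g\asymp1/\bar\sigma$. Evaluate the two inequalities at the extremal points and use (3.1). ∎

### 3.3 Walls of small curvature

Call the wall *$\delta$-flat* if $\int|\kappa|\,ds\le\delta$ and $\kappa_-\le\delta$. No pointwise bound on $\kappa_+$ is assumed.

**Lemma 3.5.** *Let the incoming flow be $\mu$-expanding and let the wall be $\delta$-flat.*

*(i) For every $T$, if $\delta\le\delta(\gamma,\mu,T)$, then $T^*>T$, and for $t\le T$,*
$$w,z\ge\mu/2,\qquad\bar z\ge\tfrac34\bar w,\qquad k(1+t)^{-\beta}\le\bar\sigma\le K(1+t)^{-\beta}.$$

*(ii) There is $T_0=T_0(\gamma,\mu)\ge2$ which is admissible when $\delta\le\delta(\gamma,\mu)$. If in addition $T_0<T<T^*$ and $w,z\ge0$ up to time $T$, then*

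$$t\le K,\qquad\sigma\ge k,\qquad k\le p_0\le K\qquad\text{on }\tau=T_0.\tag{3.5}$$

*Proof.* (i) Work on the largest initial subinterval of $[0,\min\{T+1,T^*\})$ on which $w,z>0$. Let $M_0=1/\mu$ and
$$\Phi(t)=\int_0^m\big((w-M_0)_++(z-M_0)_+\big)\,d\psi.$$
We have $w_t+(Cw)_\psi=0$, $z_t-(Cz)_\psi=0$ and $C_\psi=\Lambda C(w-z)$. Together with (2.5), these give
$$\Phi'\le\frac{2\kappa_+}{\bar q}+M_0\int_0^m\Lambda C(z-w)\big(1_{\{w>M_0\}}-1_{\{z>M_0\}}\big)\,d\psi\le\frac{2\kappa_+}{\bar q}.$$
Hence $\Phi\le2\delta$.

Average $v_t=(w+z)/2$ over $[m-\sqrt\delta,m]$. At each time this interval contains a point where $v\le K(1+t)$. Since $\sigma_\psi\ge-z/2$, we obtain
$$\bar\sigma\ge k(1+t)^{-\beta}-\tfrac12M_0\sqrt\delta-\delta.$$
This is the required lower bound when $\delta$ is small.

By (2.5), the negative part of $\bar z-\bar w$ now tends to $0$ uniformly with $\delta$. Lemma 3.1(ii) gives $w,z\ge\mu/2$, and the other two bounds follow. By Lemma 3.2, the subinterval is all of $[0,T+1)$.

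(ii) For small $\delta$ we have $\bar\theta\ge\mu^2/2$. By (i), we can choose $T_0$ so that $T_0-1$ and $T_0$ are admissible.

On $\tau=T_0$, (3.2) gives $2\sigma\ge\bar\sigma(T_0)-\delta$, so $\sigma\ge k$. Hence $t\le T_0+m/C(k)\le K$. Applying (i) up to this time gives $w\ge\mu/2$, and so $p_0\le K$.

Finally, use the coordinates based at $T_0-1$. By (3.3), $N\ge\bar g(\tau)/2$. Thus $p_0\ge\int_{T_0-1}^{T_0}\Lambda N\,d\tau\ge k$. ∎

## 4 Global smooth flows in nonconvex nozzles

*Proof of Theorem 2.1.* By (2.6), the wall is $K\delta$-flat. Take $T_0$ from Lemma 3.5. Suppose that

$$\bar z\ge\tfrac12\bar w,\qquad J_+\le1\qquad\text{on }[T_0,T].\tag{4.1}$$

Then $w,z>0$ up to time $T$. We show that (4.1) improves when $\delta$ is small. Note that $1+s\asymp t$ on this interval.

**Step I. Upper bound for $\bar v$.** Since $B\ge A/2$, (3.1) gives $\bar\theta'\ge\bar\sigma'/3$. By (3.2), $\sigma\ge\bar\sigma(\tau)/3$. So Lemma 3.4 applies with $U=p$, that is, with $gU=1/w$. By (3.5) and (4.1), $L\ge k$, and hence $\bar w\le K$.

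From (2.5) and (2.1),
$$\bar v'=\bar w+\frac\kappa{\bar q\bar C}\le\bar w+KJ_+'\bar v.$$
Therefore

$$\bar v(t)\le K\Big(1+\int_{T_0}^t\bar w\,dt'\Big)\le Kt.\tag{4.2}$$

It follows that $1/\bar\sigma\le Kt^\beta$. By (2.6),

$$J_+\le K\delta,\qquad J_-'\le K\delta/t.\tag{4.3}$$

**Step II. A Harnack inequality.** Let $p_1$ be the upper bound for $p_0$ in (3.5), and put $p^*=p_1+u$. Then $p\le p^*\le Kp$. By (3.4),
$$0\le(\log p^*)_\xi\le-K(\log\sigma)_\xi.$$
For fixed $\tau$, the function $\sigma$ varies by a factor of at most $3$. Hence $M\le KL$.

By Lemma 3.4 and (4.3), $M(t)\le(t/t')^{1/2}M(t')$ for $T_0\le t'\le t\le T$, once $\delta$ is small. Thus
$$\bar w(t')\le\frac K{M(t')}\le K\Big(\frac t{t'}\Big)^{1/2}\bar w(t).$$
Since $\bar w(T_0)\ge\mu/2$, the first inequality in (4.2) now gives $\bar v\le Kt\bar w$.

**Step III. Continuation.** We have $1/\bar C\asymp\bar v^{1+\beta}$. Hence (2.5), Step II and (4.2) give
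$$1-\frac{\bar z}{\bar w}\le\frac{K\kappa_-\bar v^{1+\beta}}{\bar w}\le K\kappa_-t^{1+\beta}\le K\delta.$$
With (4.3), this strictly improves (4.1). By Lemma 3.5, (4.1) holds strictly at $T_0$, so it holds up to $T^*$. Then (4.2) and Lemma 3.2 give $T^*=+\infty$. ∎

## 5 Formation of vacuum in convex nozzles

In this section $\kappa\ge0$, and we write $J=J_+$. By (3.2), $\sigma\ge\bar\sigma(\tau)/2$, so Lemma 3.4 applies. By (3.1), $0\le\bar\theta'\le-\bar\sigma'$. Hence

$$\bar\sigma e^J\text{ is nonincreasing}.\tag{5.1}$$

### 5.1 The integral criterion

*Proof of Theorem 2.2(i), and of (ii) for $\gamma<3$.* We bound $I(s(T))$ uniformly for $T<T^*$ in two cases.

*Case (a): the incoming flow is $\mu$-expanding.* Lemma 3.1(ii) with $\eta=0$ gives $w,z\ge\mu$, so $v\ge\mu(1+t)$. Hence some $T_0=T_0(\gamma,\mu)$ is admissible, unless $T^*\le T_0$. The times $t\le T_0$ contribute at most $(1+T_0/c_*)^\beta\sigma_*$ to $I$. For later times take $(U,E)=(p,0)$. Then $M(T_0)\le1/\mu$.

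*Case (b): $\lambda>1$, the incoming flow is expanding, the wall is not straight, and $T^*=+\infty$.* Here constants may depend on the flow. Lemma 3.3 provides an admissible $T_0$. Take $(U,E)=(u,P(\cdot,T_0))$. Then $M(T_0)=0$. Along the characteristic $\tau=T_0$,

$$\int_{T_0}^TP(\xi,T_0)\,d\xi=\int g\,dt=\int\frac{|d\psi|}g\le K.\tag{5.2}$$

Decrease the constant $k$ of Lemma 3.4 so that $2k\le2\lambda-1$, and in case (b) also $2k\le\lambda-1$. By (5.1), $e^{kJ}\le K\bar\sigma^{-k}$. Thus the source term in Lemma 3.4 has a bounded integral even after multiplication by $e^{kJ}$. In both cases we get
$$M\le Ke^{-kJ}.$$

On the diagonal,
$$\frac12=\frac P{\bar g}\le\frac E{\bar g}+\frac{AM}{\bar C}.$$
Integrate this in time, using $A\le|\bar\sigma'|$:
$$1+t\le K+K\bar\sigma^{-\lambda}\int_{T_0}^tE\,dt'+K\int_{T_0}^te^{-kJ}\bar\sigma^{-2\lambda}|\bar\sigma'|\,dt'\le Ke^{-kJ}\bar\sigma^{1-2\lambda}.$$
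In the last step we used that $(\bar\sigma e^J)^{-k}$ is nondecreasing, together with the choice of $k$.

Raise the inequality to the power $\beta$ and multiply by $\bar\theta'=\bar\sigma J'$. This gives
$$(1+t)^\beta\bar\theta'\le Ke^{-k\beta J}J'.$$
Since $s\le t/c_*$, integration yields $I(s(T))\le K$.

Case (b) proves (ii) for $\gamma<3$. In case (a) we obtain $I(\infty)\le K$ if there is no vacuum, and $I(s_0)\le K$ if there is one.

By Theorem 2.1, there is no vacuum when $I(\infty)\le\delta$. Finally, suppose that $I(s_0)<\delta$. We could then change the wall beyond $s_0$ to a convex wall with $I(\infty)\le\delta$, without changing the flow for $t<T^*$. This contradicts Theorem 2.1. ∎

### 5.2 Degenerate incoming flows for $\gamma\ge3$

*Proof of Theorem 2.2(ii) for $\gamma\ge3$.* Suppose that $T^*=+\infty$ and that the wall is not straight. Constants may depend on the flow.

Let $\gamma=3$. By (2.1), $|\sigma-Cv|\le KC$. Let $\psi=\Gamma(t)$ be the positive characteristic which reaches the wall at time $\xi$. By Lemma 3.3, it starts before $T'$ and carries $R\ge\Theta_\infty$. Thus
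$$\frac d{dt}\int_{\Gamma(t)}^mv\,d\psi=\bar\theta-(R-\sigma+Cv)\big|_\Gamma\le-(\Theta_\infty-\bar\theta)+K\Gamma'.$$
Integrating gives $\int_{T'}^\xi(\Theta_\infty-\bar\theta)\,dt\le K$ for all $\xi$. Hence $\int s\kappa\,ds=\int(\Theta_\infty-\Theta)\,ds$ is finite.

Let $\gamma>3$, and fix $\lambda'\in(\lambda,1)$. By Lemma 3.3, we can choose an admissible $T_0$ so large that $\Lambda\le\lambda'/\sigma$ for $\sigma\le\bar\sigma(T_0)$. Put
$$a=\tfrac12(\bar R(\xi)-\Theta_\infty)\ge0,\qquad b=\tfrac12(\Theta_\infty-\bar S(\tau))\ge0,$$
so that $\sigma=a+b$. By (3.3),
$$\Big(\frac b\sigma P\Big)_\tau+\lambda'\Big(\frac a\sigma N\Big)_\xi=\frac{aBP}\sigma\Big(\lambda'\Lambda-\frac1\sigma\Big)+\frac{bAN}\sigma\Big(\Lambda-\frac{\lambda'}\sigma\Big)\le0.$$
Integrate over the triangle $T_0\le\tau\le\xi\le T$. On the diagonal, $b-a=\Theta_\infty-\bar\theta\ge0$. So (5.2) gives
$$\frac{1-\lambda'}4\int_{T_0}^T\bar g\,dt\le\int_{T_0}^TP(\xi,T_0)\,d\xi\le K.$$
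Since $\bar\sigma\ge\Theta_\infty-\bar\theta$, the integral in (ii) is finite. ∎

*Proof of Theorem 2.2(iii).* The flow is uniform below the negative characteristic from $(0,m)$. This characteristic meets the axis at $t=m/C(\Theta_\infty)$.

As long as the positive characteristics arriving at the wall cross it, (3.3) holds with $T_0=0$. For these characteristics $\bar R=\Theta_\infty$, so $A=0$ and $\bar\sigma=\Theta_\infty-\bar\theta$. Thus $P(\xi,0)=\bar g(\xi)/2$, and the crossing time satisfies
$$g(\Theta_\infty)\,t(\xi,0)=\frac12\int_0^\xi\bar g\,dt\le\frac{c^*}2\int_0^\infty g(\Theta_\infty-\Theta(s))\,ds<+\infty.$$
If $m$ is large, the crossing point stays away from the axis. Then $\bar\sigma=\Theta_\infty-\bar\theta>0$ for all time, and Lemma 3.2 gives $T^*=+\infty$. ∎

## 6 Smooth supersonic flows in concave nozzles

In this section $\kappa\le0$, so $\bar z\le\bar w$. We write $D=\Theta-\Theta_\infty$.

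### 6.1 Formation of a shock

**Lemma 6.1.** *Let $\Theta_\infty>0$.*

*(i) The functions $w$ and $z$ are bounded above, and $\sigma\ge k(1+t)^{-\beta}$. The constants depend on the incoming flow. For a $\mu$-expanding one they depend only on $\gamma$ and $\mu$.*

*(ii) If $T^*=+\infty$, then $w,z\ge0$.*

*(iii) If the incoming flow is expanding, then $\sigma\le\max\sigma_0+D(0)$. Hence, if $D(0)<\sigma_*-\max\sigma_0$ and $T^*<+\infty$, a shock forms.*

*Proof.* Part (i) follows from Lemma 3.1(i) and $v_t=(w+z)/2$.

For (ii), we use the Riccati argument of [5] and [10, Lemma 2.4]. Suppose that $w$ or $z$ is negative at some point. Follow the corresponding characteristic forward through all its reflections. Consider $1/(gw)$ on the positive pieces and $1/(gz)$ on the negative pieces. This quantity stays negative. It does not decrease at a reflection, and by (2.4) its derivative is $g'$. By (i),
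$$g'\ge k\min\{1,\sigma^{\lambda-1}\}\ge k\min\{1,(1+t)^{-(3-\gamma)/4}\}.$$
The right side is not integrable, which is a contradiction.

For (iii), let $O$ be a maximum point of $\sigma$ on $[0,T]\times[0,m]$. Let $O_\pm$ be the feet of the backward characteristics from $O$. Then
$$2\sigma(O)=\sigma(O_+)+\sigma(O_-)+\theta(O_+)-\theta(O_-).$$
It is impossible that $O_+$ lies on the axis and $O_-$ on the wall, since $\bar\theta>0$. So one foot lies on the inlet. Because $\theta(0,\cdot)$ is nondecreasing, $\theta(O_+)-\theta(O_-)\le D(0)$. The bound follows. ∎

*Proof of Theorem 2.3(ii).* By Lemmas 6.1 and 3.3, $\bar\sigma\ge D$, and hence $(t-T')C(D)\le m$. Since $\bar\sigma\to0$, we have $t\sim c^*s$. Now apply (2.1). ∎

**Remark 6.1.** Let the incoming flow be $\mu$-expanding, and let the wall be straight on $[0,s_1]$ and concave afterwards, with $\Theta_\infty>0$. If $T^*=+\infty$, then Lemmas 3.1 and 6.1 give $\bar v\ge ks_1$ and $0\le\bar z\le\bar w\le1/\mu$ for $s\ge s_1$. By (2.5), $|\kappa|\le Ks_1^{-1-\beta}$. So an arbitrarily narrow bump in $\kappa_-$ near $s_1$, of height $2Ks_1^{-1-\beta}$, produces a shock. Thus no pointwise bound with a smaller weight can replace the second condition in (2.6).

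### 6.2 Behavior of the flow near the wall

From now on, the incoming flow is $\mu$-expanding and the wall is $\delta$-flat with $\delta$ small. Take $T_0$ from Lemma 3.5, and assume that $w,z\ge0$ up to time $T$.

By (3.5), $w>0$ in the region of §3.2, and by Lemma 3.1, $w\le1/\mu$. Along a positive characteristic, $dt=d\psi/C$ and $dp=\Lambda\,d\psi/g$. Using also (3.2) and (3.5), we get

$$k\sigma^{-\lambda}\le p\le K\sigma^{-\lambda-1},\qquad t\le K\sigma^{-2\lambda},\qquad\bar\sigma(\tau)\le2\sigma+\delta.\tag{6.1}$$

Define
$$\hat t=\frac p{\Lambda g},\qquad V_i=\int_{T_0}^\tau p\,\sigma^{-i}B\,d\tau',\qquad\ell=1+\int_\sigma^{\sigma_1}x^{1-2\lambda}dx.$$
Thus $V_i$ is the integral of $p\sigma^{-i}$ with respect to $|d\sigma|$ along the positive characteristic. On the wall, $A=1/(2\Lambda\hat t)$. For small $\sigma$,

$$V_\lambda\ge k\sigma^{1-2\lambda},\qquad\ell=o(\sigma^{1-2\lambda}).\tag{6.2}$$

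From $p_\tau=\Lambda N$ and $t_\tau=N/g$ we find
$$(\hat t-t)_\tau=\Big(1+\frac{\Lambda'}{\Lambda^2}\Big)\frac{Bp}g.$$
Next, write $\Lambda'N=(\Lambda'/\Lambda)p_\tau$ in (3.4) and integrate by parts:
$$G=-\frac{\Lambda'}\Lambda p+O(1)+\int_{T_0}^\tau\Big(\Lambda^2-\Big(\frac{\Lambda'}\Lambda\Big)'\Big)Bp\,d\tau'.$$
By (2.1), (3.5) and (6.1), these two identities give

$$\hat t=t+\frac{\lambda-1}{\lambda k_0}V_\lambda+O(\ell),\tag{6.3}$$

$$G=\frac p\sigma+(\lambda^2-1)V_2+O(\sigma^{-\lambda}).\tag{6.4}$$

As in §4, put $p^*=p_1+u$. Then $0\le p^*-p\le p_1$.

**Lemma 6.2.** *Let $\lambda>1$, and suppose that $z>0$ up to time $T$. For each $j\in[0,\lambda)$ there is $\varepsilon_j=\varepsilon_j(\gamma,\mu)>0$ with the following property. If $\delta\le\varepsilon_j$, then $p\sigma^j$ is nondecreasing in $\tau$ wherever $\sigma\le\varepsilon_j$.*

*Proof.* The assertion holds for $j=0$. Suppose that it holds for some $j<\lambda$. For $\sigma\le\varepsilon_j$ we then have
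$$V_2\le\frac p{(j+1)\sigma}+\frac p{\varepsilon_j}.$$
By (6.4) and (6.1), as $\sigma\to0$,
$$\sigma G\le\Big(\frac{j+\lambda^2}{j+1}+o(1)\Big)p.$$

Put $n=N/B=1/(gz)$ and $\varrho=n/p^*$. By (3.3) and (3.4),
$$\varrho_\xi=\frac A{p^*}(\Lambda p-\varrho G).$$
Fix a positive number
$$\varrho_0<\frac{\lambda(j+1)}{j+\lambda^2}<1.$$
When $\sigma$ is small, $\varrho_\xi>0$ at every point where $\varrho=\varrho_0$. On the wall $n\ge p$, so there $\varrho\ge p/p^*=1-o(1)$.

Let $\sigma\le\varepsilon$ at a given point, and let $\delta\le\varepsilon$. By (6.1), $\sigma\le3\varepsilon$ on the whole negative characteristic joining that point to the wall. If $\varepsilon$ is small, it follows that $\varrho\ge\varrho_0$ at the point, and hence $n\ge\varrho_0p$.

Now
$$(p\sigma^{j'})_\tau=B\sigma^{j'-1}(\sigma\Lambda n-j'p).$$
So the assertion holds for every $j'<\lambda^2(j+1)/(j+\lambda^2)$. This bound is increasing in $j$ and exceeds $j$ whenever $j<\lambda$. Its iterates from $0$ tend to $\lambda$, so finitely many steps reach any exponent below $\lambda$. ∎

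### 6.3 Global smooth flows for $1<\gamma\le3$

*Proof of Theorem 2.3(i).* The wall is $(1+2\lambda)\delta$-flat. By Lemmas 6.1(i) and 3.2, it suffices to show that $\bar z$ stays positive. Assume that it is positive up to time $T$. Below, all quantities are evaluated on the wall. Put
$$Y=\frac{2|\kappa|\,p^*}{qg},\qquad r=\frac zw.$$
By (2.5), $r=1-Yp/p^*\ge1-Y$. We shall keep $Y<1$.

**Step I. A differential inequality.** On the wall $N=Ap$ and $B=rA$. Hence
$$(p^*)'=A(G+\Lambda p),\qquad(\log g)'=-\Lambda A(1+r).$$
Since $G\ge0$ and $p\le p^*$,
$$\Big(\log\frac{p^*}g\Big)'\le\frac1{\hat t}\Big(1+\frac r2+\frac G{2\Lambda p}\Big).$$
While $Y\le1$, we have $r\le1-Y+p_1/p$. For $\lambda\ge1$, (6.1) shows that each of
$$\sigma^2\hat t,\qquad\sigma^{4-\lambda}V_2,\qquad\sigma^{2-2\lambda},\qquad\hat t/p$$
is $O(\ell)$. Inserting (6.4) therefore gives

$$\Big(\log\frac{p^*}g\Big)'\le\frac\nu{\hat t}+\frac{1-Y}{2\hat t}+\frac1{\hat t^2}\Big(\frac{\lambda^2-1}{2\lambda^2k_0}\sigma^{2-\lambda}V_2+K\ell\Big).\tag{6.5}$$

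By (2.1) and (6.1), $qs-t=\int_0^ts\,dq=O(\ell)$. Using (6.3), we get

$$(\log s^{-\nu})'=-\frac\nu{qs}\le-\frac\nu{\hat t}+\nu\,\frac{qs-\hat t}{\hat t^2}\le-\frac\nu{\hat t}+\frac1{\hat t^2}\Big(K\ell-\frac{\nu(\lambda-1)}{\lambda k_0}V_\lambda\Big).\tag{6.6}$$

For $s\ge1$, the factor $s^\nu|\kappa|/q$ is continuous and nonincreasing. Adding (6.5) and (6.6), we find that the upper Dini derivative of $Y$ satisfies

$$Y'\le Y\Big(\frac{1-Y}{2\hat t}+\frac{\mathcal R}{\hat t^2}\Big),\tag{6.7}$$

where
$$\mathcal R=\frac{\lambda-1}{2\lambda^2k_0}\Big((\lambda+1)\sigma^{2-\lambda}V_2-(2\lambda+1)V_\lambda\Big)+K\ell.$$

**Step II. The size of $\mathcal R$.** If $\lambda=1$, then $\ell\le K\log t$ by Lemma 6.1(i). So $\mathcal R\le K\log t$ and $\hat t\ge t-K\log t$.

Let $\lambda>1$. Choose $j<\lambda$ so close to $\lambda$ that
$$\omega:=\max\Big\{1,\frac{j+\lambda-1}{j+1}\Big\}<\frac{2\lambda+1}{\lambda+1}.$$
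This is possible because, at $j=\lambda$, $(\lambda+1)\omega=\max\{\lambda+1,2\lambda-1\}$. For every $X>\sigma$,
$$\sigma^{2-\lambda}\int_\sigma^Xx^{-j-2}dx\le\omega\int_\sigma^Xx^{-j-\lambda}dx.$$
For $\lambda\le2$ this holds pointwise, and for $\lambda>2$ it follows by evaluating the integrals.

Parametrize the positive characteristic by the value $x$ of $\sigma$. By Lemma 6.2, $px^j$ is nonincreasing on $[\sigma,\varepsilon_j]$. It is therefore a positive superposition of indicator functions of intervals $[\sigma,X]$. On the remaining part $x\ge\varepsilon_j$, the function $p$ is bounded. Thus
$$\sigma^{2-\lambda}V_2\le\omega V_\lambda+K\sigma^{2-\lambda}\le\omega V_\lambda+K\ell.$$
Hence $\mathcal R\le-kV_\lambda+K\ell$. By (6.2) and (6.3), $\mathcal R\le0$ and $\hat t\ge t$ when $\sigma$ is small.

**Step III. Conclusion.** By Lemma 3.5(i) and the monotonicity of $\bar\sigma$, we can make $\bar\sigma$ as small as needed for $t\ge T_1$. To do so, first take $T_1=T_1(\gamma,\mu)$ large and then $\delta$ small. For all $\lambda\ge1$, (6.7) and Step II then give
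$$Y'\le\frac{1-Y}{2t}+\frac{K\log t}{t^2}\qquad\text{for }t\ge T_1,\text{ as long as }Y\le1.$$
Enlarge $T_1$ so that $K\int_{T_1}^\infty t^{-3/2}\log t\,dt\le1/4$. Decrease $\delta$ so that Lemma 3.5(i) applies up to $T_1$ and $Y(T_1)\le1/2$. Integration gives
$$t^{1/2}(1-Y)\ge\tfrac14.$$
So $\bar z\ge\bar w/(4\sqrt t)$ for $t\ge T_1$, and $\bar z$ never vanishes. ∎

### 6.4 Failure for $\gamma>3$

*Proof of Theorem 2.3(iii).* Suppose that $T^*=+\infty$. By Lemma 6.1, $w,z\ge0$, so (6.1)–(6.3) hold for every $T$. Constants may now depend on the wall.

Since $\lambda<1$, these estimates give, on the wall and for large $t$,
$$\hat t\le t-k\bar\sigma^{1-2\lambda}\le t(1-k\bar\sigma),\qquad A=\frac1{2\Lambda\hat t}\ge\frac{\bar\sigma}{2\lambda t}(1+k\bar\sigma).$$
Put $b=(\bar\sigma-D)/2=(\Theta_\infty-\bar S)/2$. It is nonnegative by Lemma 3.3.

For large $s$ we have $|\kappa|=D/(2\lambda s)$. Moreover $\bar qs\ge t$, because $\bar q$ is nondecreasing. By (3.1),
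$$-b'=B=A-\frac{|\kappa|}{\bar q}\ge A-\frac D{2\lambda t}\ge\frac b{\lambda t}+\frac{k\bar\sigma^2}t.$$
Since $\bar\sigma\ge D\ge kt^{-1/(2\lambda)}$, we get
$$(t^{1/\lambda}b)'\le-k/t.$$
This contradicts $b\ge0$. Hence $T^*<+\infty$, and a shock forms by Lemma 6.1(iii). ∎
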